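# The Limits of Assume-Guarantee Reasoning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two expectations behind automated assume-guarantee reasoning: that a correct system has a proof with small assumptions, and that an algorithm can profit from such a proof when one exists. We show that both fail in the worst case, by nearly the largest possible margin. For every $\varepsilon>0$, we construct safe systems of constant-size components, with $N$ reachable global states, for which every compositional proof contains an automaton with $N^{1-\varepsilon}$ states. The bound is unconditional. It allows any decomposition and any number of non-deterministic or probabilistic assumptions, and it extends to weak simulation and to circular rules with deterministic assumptions. It follows from an exact correspondence between assumption size and the width of refutations of constraint systems. We then show that verification remains NP-hard when every safe input is promised to have a proof with *two-state* assumptions. Under the Strong Exponential Time Hypothesis, this promise gives no polynomial speed-up over exploring the whole product.

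**Index Terms:** assume-guarantee, simulation, probability, learning, lower bound, proof complexity

## I. Introduction

We study how much compositional verification can save over building the product of the components. Our starting point is the framework of Komuravelli, Păsăreanu and Clarke [15], which learns the assumption $A$ in the rule

$$\frac{L_1\parallel A\preceq P\qquad L_2\preceq A}{L_1\parallel L_2\preceq P}\qquad\text{(ASym)}$$

for strong simulation between Labeled Probabilistic Transition Systems (LPTSes). They observe that the method can beat a direct check when the assumption is small, and ask for better algorithms otherwise. Much of the work on learning assumptions has the same goal [8], [9], [11], [22]. Two questions decide whether it can be reached. Do small assumptions exist, at least with a better decomposition or a stronger rule? When they exist, do they make verification easier?

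Section III answers the first question. We allow a proof to compose any two automata obtained so far, replace the result by any automaton that simulates it, and repeat this as often as it likes. Only the largest automaton is charged for. Our main result (Theorem 2) is that some systems with $N$ reachable states still require $N^{1-\varepsilon}$ states in one automaton, while $N$ states suffice. This bounds every method that outputs such proofs, whether it uses learning, abstraction refinement or manual effort. It also covers weak simulation, which [15] proposes as a route to smaller assumptions.

The difficulty is that an assumption need not be an abstraction of the state space. It can remember arbitrary features of the history and can make non-deterministic guesses. We let the actions permute the values of the system's variables by elements of an alternating group. We then show that, for the purposes of a proof, a $k$-state assumption is no better than a predicate on $\log_q k$ variables, where $q$ is the number of values. This correspondence is exact (Theorem 1).

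Section IV answers the second question. It is NP-hard to distinguish unsafe systems from systems that ASym proves safe with two-state assumptions. This applies to every verification algorithm, including those that never construct an assumption. The running time of a learner is usually allowed to depend on the length of counterexamples, so we also prove hardness for systems whose runs are all short.

**Other Related Work.** Cobleigh, Avrunin and Clarke [7] found experimentally that learned assumptions often save little, even with the best decomposition. Completeness results for compositional rules [21] ensure that assumptions exist, but do not make them small. The PSPACE-hardness of automata intersection [16] excludes proofs of polynomial total size unless NP = PSPACE. It does not exclude exponentially many small assumptions.

The closest unconditional results concern refutations by ordered binary decision diagrams (OBDDs) [2], [17]. They too bound total size. They cannot bound the largest diagram, because resolution refutes every unsatisfiable CNF using diagrams of linear size. Kupferman and Mosheiff [19] study when one automaton, in particular a permutation automaton, is an intersection of smaller ones. Our width bound follows the method of Ben-Sasson and Wigderson [6]. It uses linear equations over a large field to get almost maximal width, as Beck and Impagliazzo do [5], and an expander to amplify weight, as in [1].

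Finding a small consistent automaton is hard even approximately [23], and so is finding short resolution or OBDD refutations [3], [14]. These results concern the search for a witness, whereas Section IV concerns deciding correctness. Our counter adapts a device from the hardness of invariant inference [10], namely a system that enumerates assignments. The use of encryption to obstruct proof search goes back to [18].

## II. Preliminaries

**Systems and Simulation.** An LPTS has finitely many states, a start state, and finitely many transitions $s\xrightarrow{a}\mu$, where $a$ is an action and $\mu$ is a rational distribution on states. It is an *LTS* if each $\mu$ is concentrated on one state. It is *reactive* if each state has at most one transition per action. A *trace* is a word that labels a path, from the start state unless we name another.

All systems under discussion share one alphabet. A component that ignores an action has a self-loop on it in every state. Thus $L\parallel L'$ has the transition $(s,s')\xrightarrow{a}\mu\otimes\mu'$ exactly when $s\xrightarrow{a}\mu$ and $s'\xrightarrow{a}\mu'$.

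**Definition 1 (Strong Simulation [25]).** A relation $R$ is a *strong simulation* if, whenever $sRt$ and $s\xrightarrow{a}\mu$, there are a transition $t\xrightarrow{a}\nu$ and a distribution on $R$ with marginals $\mu$ and $\nu$. We write $L\preceq L'$ if some strong simulation relates the start states.

The relation $\preceq$ is a preorder preserved by $\parallel$ [25], and can be checked in polynomial time [4].

**Safety.** We fix an action $\mathsf{err}$. From now on, $P$ is the one-state LTS with a self-loop on every action except $\mathsf{err}$. A system $L_1,\dots,L_n$ is *safe* if $L_1\parallel\dots\parallel L_n\preceq P$, that is, if $\mathsf{err}$ never occurs. We write $|L|$ for the number of states of $L$ reachable without $\mathsf{err}$.

**Compositional Proofs.** Applying ASym recursively to show $L_1\parallel\dots\parallel L_n\preceq Q$ gives a *chain proof*

$$L_1\preceq B_1,\qquad B_{i-1}\parallel L_i\preceq B_i\quad(1<i\le n),\qquad B_n\preceq Q.$$

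Its *width* is $\max_i|B_i|$. Our lower bound holds for a much larger class of proofs.

**Definition 2 (Compositional Proof).** A *compositional proof* for $L_1,\dots,L_n$ is a sequence of LPTSes $A_1,\dots,A_r$, with $r>n$, such that

1. $A_i=L_i$ for $i\le n$, and $A_r=P$;
2. for every $j>n$ there are $j',j''<j$ with $A_{j'}\parallel A_{j''}\preceq A_j$ or $A_{j'}\preceq A_j$.

Its *width* is $\max_{j>n}|A_j|$.

There is no bound on $r$, and every $A_j$ may be used many times. A premise with more than two factors is expressed by listing its partial products.

**Lemma 1.** *Every compositional proof for LTS components can be turned into one of the same width that uses only LTSes and only steps $A_{j'}\parallel A_{j''}\preceq A_j$. Every trace of the system is a trace of every $A_j$. In particular, the system is safe.*

*Proof.* Replace each $s\xrightarrow{a}\mu$ by the transitions $s\xrightarrow{a}s'$ with $\mu(s')>0$. This commutes with $\parallel$ and preserves simulations and reachability. For an LTS $B$ we have $B\parallel B\preceq B$, so a unary step can be made binary. The claim on traces follows by induction on $j$. ∎

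## III. Bounding the Size of Assumptions

We first turn any constraint system into a system of components whose proofs correspond exactly to refutations of the constraints. We then choose constraints that are hard to refute.

### A. Using Permutations

Let $q\ge5$ and $D=\{0,\dots,q-1\}$. A set $F\subseteq D^m$ has *scope* $V\subseteq\{1,\dots,m\}$ if membership in $F$ depends only on the coordinates in $V$. A *constraint system* $\Phi$ is a list of sets $C_1,\dots,C_n\subseteq D^m$ with given scopes $V_1,\dots,V_n$, which together contain every variable. It is *unsatisfiable* if $\bigcap_i C_i=\emptyset$.

**Definition 3 (Refutation, cf. [2]).** A *refutation* of $\Phi$ of width $w$ is a sequence $F_1,\dots,F_r\subseteq D^m$, with $r>n$, such that

1. $F_i=C_i$ for $i\le n$, and $F_r=\emptyset$;
2. every $F_j$ with $j>n$ has a scope of size at most $w$ and contains $F_{j'}\cap F_{j''}$ for some $j',j''<j$.

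We write $w(\Phi)$ for the least such $w$.

Let $T$ be the alternating group on $D$, acting on the right. It is transitive, simple and non-abelian. The group $G=T^m$ acts on $D^m$ coordinatewise. The actions of our system are $\mathsf{err}$ and the elements of $\Sigma=\{1,\dots,m\}\times T$. The action $(v,\pi)$ applies $\pi$ to variable $v$. A word $u\in\Sigma^*$ therefore has a product $[u]\in G$, and every element of $G$ is the product of some word.

**Definition 4.** For $F$ with scope $V$, the reactive LTS $M(F)$ has state set $D^V$ and start state $\mathbf 0$. The action $(v,\pi)$ applies $\pi$ to coordinate $v$ if $v\in V$, and is a self-loop otherwise. There is a self-loop on $\mathsf{err}$ at exactly the states that satisfy $F$. The system $S(\Phi)$ consists of $M(C_1),\dots,M(C_n)$.

The copies of a variable in different components always agree. Hence $S(\Phi)$ has exactly $q^m$ reachable states, and it is safe if and only if $\Phi$ is unsatisfiable.

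The next lemma is the reason for using alternating groups. We write $T_v$ for the $v$-th direct factor of $G$.

**Lemma 2.** *A subgroup of $G$ of index at most $k$ contains $T_v$ for all but at most $\log_q k$ coordinates $v$.*

*Proof Sketch.* We use a standard commutator argument. If one element is trivial after coordinate $v$ and another is trivial before it, their commutator lies in $T_v$. A subgroup that does not contain $T_v$ must lack many elements of these two kinds, which costs a factor $q$ in its index. See Appendix A. ∎

To apply this to an arbitrary LTS $A$, we need to extract a subgroup from $A$. Consider the graph whose nodes are pairs $(s,g)$ of a state of $A$ and an element of $G$. It has an edge $(s,g)\xrightarrow{a}(s',g[a])$ whenever $a\in\Sigma$ and $s\xrightarrow{a}s'$.

**Definition 5 (Core).** A *core* of $A$ is a non-empty set $X$ of nodes in which every node has an $a$-successor in $X$ for every $a\in\Sigma$. The core *covers* $E\subseteq G$ if there is a word $t\in\Sigma^*$, called a *password*, such that

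$$(s,g)\in X,\quad u\in\Sigma^*t\,\Sigma^*,\quad g[u]\in E\quad\Longrightarrow\quad u\cdot\mathsf{err}\text{ is a trace from }s.$$

It covers $F\subseteq D^m$ if it covers $\hat F=\{g\in G:\mathbf 0g\in F\}$.

Informally, once $A$ has seen the password, it cannot rule out an error at any assignment in $F$. Subsets of covered sets are covered. So are finite unions, by concatenating passwords. A core contained in $X$ covers everything that $X$ covers.

**Lemma 3.** *Let $X$ be a core that induces a strongly connected graph and involves at most $k$ states of $A$. If $X$ covers $F\subseteq D^m$, then it covers some $F'\supseteq F$ with a scope of size at most $\log_q k$.*

*Proof Sketch.* If $(s,g)$ and $(s,g')$ both lie in $X$, then $A$ confuses $g$ with $g'$ whenever it visits $s$. A longer password lets us arrange such a visit. So the covered sets are closed under translation by a subgroup of index at most $k$. By Lemma 2, these translations can change all but $\log_q k$ variables freely. See Appendix B. ∎

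**Theorem 1.** *For every unsatisfiable $\Phi$, the least width of a compositional proof for $S(\Phi)$ is exactly $q^{w(\Phi)}$.*

*Proof Sketch.* A refutation $(F_j)$ gives the proof $(M(F_j))$. Conversely, a step $B\parallel C\preceq A$ turns cores of $B$ and $C$ into a core of $A$ that covers the intersection of their covered sets. Lemma 3 then reduces the scope. A core of $P$ covers only the empty set, so we obtain a refutation. See Appendix C. ∎

### B. Using Expanders

We now need constraints of bounded scope whose refutations must involve almost all variables at once. We use two standard facts [12].

- For every $\lambda\in(0,1)$ there is a $d$ such that, for every square $n$, one can construct in polynomial time a $d$-regular multigraph on $n$ vertices whose eigenvalues, other than the first, are at most $\lambda d$ in absolute value. Such a graph is connected.
- If no edge of such a graph joins the vertex sets $U$ and $W$, then $|U||W|\le\lambda^2n^2$. This is a case of the expander mixing lemma.

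Given $\varepsilon\in(0,1)$, choose $\lambda$ with $6\lambda^2\le\varepsilon/2$, and then a prime $q\ge\max(5,2d/\varepsilon)$. Identify $D$ with $\mathbb F_q$. Take such a graph on $\{1,\dots,n\}$, with $n\ge4$, and let $v_1,\dots,v_d$ be the neighbours of $v$.

There are $m=qn$ variables $x_{v,\beta}$, one for each vertex $v$ and each $\beta\in\mathbb F_q$. For $f:\{1,\dots,n\}\to\mathbb F_q$, put

$$p_{f,v}(Z)=\sum_{j=1}^d\bigl(f(v_j)-f(v)\bigr)Z^{j-1},\qquad \psi_f(x)=\sum_{v,\beta}p_{f,v}(\beta)\,x_{v,\beta}.$$

Let $\mathrm{Eq}(f)$ be the equation $\psi_f(x)=f(1)$. Both sides are linear in $f$.

The constraint $C_i$ of $\Phi_n$ is $\mathrm{Eq}(\mathbf 1_i)$, where $\mathbf 1_i$ is the indicator function of vertex $i$. Its scope consists of the $x_{v,\beta}$ with $v$ equal or adjacent to $i$, and has size at most $(d+1)q$. The sum of all constraints reads $0=1$, so $\Phi_n$ is unsatisfiable.

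**Lemma 4.** $w(\Phi_n)\ge(1-\varepsilon)m$.

*Proof Sketch.* Some scope of a refutation must contain all variables of an equation $\mathrm{Eq}(f)$ in which $f$ is non-zero on between one third and two thirds of the vertices. By expansion, almost every $p_{f,v}$ is then a non-zero polynomial, and it has few roots. See Appendix D. ∎

Theorem 1 and Lemma 4, applied to $S(\Phi_n)$ with $N=q^{qn}$, give our main result. The upper bound in it follows from $w(\Phi_n)\le m$.

**Theorem 2.** *For every $\varepsilon>0$ there is a constant $c$ with the following property. For every square $n\ge4$, one can construct in polynomial time a safe system of $n$ reactive LTSes, with $N=2^{\Theta(n)}$ reachable global states, such that*

1. *each component has at most $c$ states, and each action other than $\mathsf{err}$ is ignored by all but at most $c$ components;*
2. *every compositional proof has width at least $N^{1-\varepsilon}$, and some proof has width at most $N$.*

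Premises with many factors do not escape the bound. By Lemma 1, every automaton in a proof has all of $\Sigma^*$ among its traces. Hence a partial product is never larger than the full product, and some premise has $N^{1-\varepsilon}$ reachable states on one of its two sides.

**Observation.** Suppose that we keep only the actions that add a constant to a variable. The reachable states stay the same, but there is now a chain proof of width $q$. Its $i$-th assumption tracks the left side of the sum of the first $i$ equations. The lower bound therefore depends on how the state changes, and cannot be read off the set of reachable states.

### C. Using Other Rules

For reactive LTS assumptions, simulation coincides with trace inclusion. So Theorem 2 also covers the trace-based version of ASym [8], [22]. There, a non-deterministic assumption is to be measured by its subset automaton. We consider two further extensions.

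A *circular proof* may use all its assumptions as induction hypotheses on time, in the style of [20]. It is a sequence of reactive LTSes as in Definition 2, with condition 2 relaxed as follows. For each $j>n$ there are $j',j''<j$ such that, if $u$ is a trace of *all* of $A_1,\dots,A_r$, $a$ is an action, and $ua$ is a trace of both $A_{j'}$ and $A_{j''}$, then $ua$ is a trace of $A_j$.

In a *weak proof*, each $A_j$ with $j>n$ may have internal steps and its own alphabet. This alphabet contains $\mathsf{err}$ and is contained in the alphabet of the left side of its step. The actions outside it are hidden, and weak simulation [25] replaces $\preceq$.

**Corollary 1.** *The lower bound of Theorem 2 holds for circular proofs and for weak proofs.*

*Proof.* In a circular proof, induction on the length of $u$, and then on $j$, shows that every $u\in\Sigma^*$ is a trace of every $A_j$. So if $u\cdot\mathsf{err}$ is a trace of $A_{j'}$ and $A_{j''}$, it is a trace of $A_j$. In every automaton, redirect all $\mathsf{err}$-transitions to a new deadlocked state. Relating the states reached by the same word now gives $A_{j'}\parallel A_{j''}\preceq A_j$. The width is unchanged, and the lower bound in Appendix C never uses the target of an $\mathsf{err}$-transition.

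In a weak proof, first pass to LTSes as in Lemma 1. This preserves weak simulations. Then replace each automaton by an LTS on the same states. For $a$ in its alphabet, put $s\xrightarrow{a}s'$ if some path from $s$ to $s'$ consists of $a$ and internal steps. For any other $a$, put $s\xrightarrow{a}s'$ if zero or more internal steps lead from $s$ to $s'$. A step of a new product corresponds to a path of the old product, and the weak simulation matches this path. Each weak simulation thus becomes a strong one, and the width is unchanged. ∎

## IV. Exploiting Small Assumptions

We now turn to systems that do have small assumptions. We build their proofs by the usual existential abstraction.

**Lemma 5.** *Let $L_1,\dots,L_n$ be LTSes with state sets $S_i$. Let $h_i:S_1\times\dots\times S_i\to Q_i$ be maps with $|Q_i|\le k$ such that, for $i>1$, the value $h_i(s_1,\dots,s_i)$ is a function of $h_{i-1}(s_1,\dots,s_{i-1})$ and $s_i$. Suppose that some set $h_n^{-1}(I)$ contains the start state, is closed under transitions, and has no state that enables $\mathsf{err}$. Then safety has a chain proof of width at most $k$.*

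*Proof.* Let $B_i$ have state set $Q_i$, and let it start in the image of the start state. Give it a transition $h_i(s)\xrightarrow{a}h_i(s')$ for every transition $s\xrightarrow{a}s'$ of $L_1\parallel\dots\parallel L_i$, reachable or not. Clearly $L_1\preceq B_1$. The function that computes $h_i$ from $h_{i-1}$ and $s_i$ maps transitions of $B_{i-1}\parallel L_i$ to transitions of $B_i$, so it is a simulation. In $B_n$, the set $I$ contains the start state, is closed under transitions and does not enable $\mathsf{err}$. Hence $B_n\preceq P$. ∎

The Strong Exponential Time Hypothesis (SETH) [13] states that for every $\varepsilon>0$ there is a $k$ such that $k$-SAT on $n$ variables cannot be decided in time $O(2^{(1-\varepsilon)n})$.

**Theorem 3.** *Consider systems of reactive LTSes that are promised either to be unsafe or to have a chain proof of width at most $2$.*

1. *Deciding safety is NP-hard, even for two-state components.*
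2. *Under SETH, for no $\varepsilon>0$ can safety of $n$ two-state components be decided in time $2^{(1-\varepsilon)n}$ times a polynomial in the input size.*
3. *Under SETH, for no $\varepsilon>0$ can safety of two $K$-state components be decided in time $K^{2-\varepsilon}$ times a polynomial in the number of actions.*

*Proof.* Let $\varphi$ be a CNF on $x_1,\dots,x_n$. We may assume that the all-ones assignment falsifies it. Read assignments as binary numbers, with $x_1$ the least significant bit.

Component $L_i$ stores $x_i$, which is initially $0$. It has a self-loop on $\mathsf{err}$ when $x_i=1$. There is an action $(j,C)$ for each position $j$ and clause $C$. Component $L_i$ enables it when all of the following hold:

- its value of $x_i$ makes no literal of $C$ true;
- $x_i=1$ if $i<j$;
- $x_i=0$ if $i=j$.

The action flips $x_i$ if $i\le j$, and leaves it unchanged otherwise.

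For $x<2^n-1$, the product can move from $x$ to $x+1$ exactly when $x$ falsifies a clause. Its only other transition is $\mathsf{err}$ at $2^n-1$. Thus the system is safe if and only if $\varphi$ is satisfiable.

Suppose that $x^*$ satisfies $\varphi$. Let $h_i\in\{0,1\}$ record whether the number formed by the lowest $i$ bits of $x$ exceeds the corresponding number for $x^*$. This is a function of $h_{i-1}$ and $x_i$. The set $\{x:x\le x^*\}$ satisfies the conditions of Lemma 5, which gives width at most $2$. This proves parts 1 and 2.

For part 3, take $n$ even and multiply out the lower and upper halves of the components. This takes time $2^{n/2}\,\mathrm{poly}(|\varphi|)$ and gives $K=2^{n/2}$. Apply Lemma 5 with $h_{n/2}$ and $h_n$. ∎

Two states are the least possible here. A chain proof of width $1$ can be found greedily if one exists, by letting $B_i$ allow just the actions that occur in $B_{i-1}\parallel L_i$.

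Say that an algorithm *automates* ASym if, on every safe system, it finds a chain proof in time polynomial in the bit sizes of the input and of the shortest chain proof.

**Corollary 2.** *ASym can be automated if and only if P = NP.*

*Proof.* Chain proofs can be checked in polynomial time, so P = NP allows a search by increasing length. Conversely, run an automating algorithm on the system of Theorem 3 for the time allowed by a proof with two-state LTSes. It returns a valid proof exactly when $\varphi$ is satisfiable. ∎

Combining the two constructions shows that the best width cannot be estimated, even for systems known to be safe.

**Corollary 3.** *For every $\varepsilon>0$, it is NP-hard to distinguish safe systems with a chain proof of width at most $2$ from safe systems whose compositional proofs all have width at least $N^{1-\varepsilon}$. Here $N$ is the number of reachable states, and it is exponential in the number of components.*

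*Proof Sketch.* Run the counter beside the system of Theorem 2, sharing only $\mathsf{err}$. If the counter is safe, it provides the proof. Otherwise every proof restricts to a proof for the other system. See Appendix E. ∎

**Short Runs.** The counter has exponentially long runs. For probabilistic components, runs of length two already give hardness.

**Theorem 4.** *Let $L_1,\dots,L_n$ and $Q$ be reactive LPTSes whose runs have length at most two. It is NP-hard to distinguish the case $L_1\parallel\dots\parallel L_n\not\preceq Q$ from the case that conformance has a chain proof of width at most $4$.*

*Proof.* Given a CNF $\varphi$, the actions are $a$ and the clauses of $\varphi$. On $a$, component $L_i$ chooses $x_i$ uniformly. It can then perform any one clause that this value does not satisfy, and stops.

On $a$, the specification $Q$ stops with probability $2^{-n}$. Otherwise it enters a state $\top$, which can perform any one clause and stop. Every assignment is simulated by $\top$, and exactly the satisfying ones are simulated by the stopped state. So conformance holds if and only if $\varphi$ is satisfiable.

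Suppose that $x^*$ satisfies $\varphi$. Let $B_i$ move on $a$ to a state $e_i$ with probability $2^{-i}$, and to $\top$ otherwise. The state $e_i$ can perform any one clause not satisfied by $x^*_1,\dots,x^*_i$, and stop. Clearly $L_1\preceq B_1$. Mapping $(e_{i-1},x_i^*)$ to $e_i$, and the other outcomes to $\top$, shows $B_{i-1}\parallel L_i\preceq B_i$. Since $e_n$ has no transitions, $B_n\preceq Q$. ∎

For safety of LTSes with short runs, we use the *Learning With Errors* (LWE) assumption. Take a prime $p=\Theta(n^3)$ and $m=2(n+1)\lceil\log_2p\rceil$. The assumption is that no randomized polynomial-time algorithm distinguishes $m$ uniform vectors in $\mathbb F_p^{n+1}$ from $m$ vectors $(a_t,\langle s,a_t\rangle+e_t)$. Here $s$ and the $a_t$ are uniform in $\mathbb F_p^n$, and the $e_t$ are rounded Gaussians of standard deviation $\sqrt n$. Regev [24] derives this from the worst-case quantum hardness of approximating lattice problems within polynomial factors.

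**Theorem 5.** *Under LWE, no sound verifier confirms every safe system of acyclic reactive LTSes in time polynomial in the input size and the least width of a chain proof.*

*Proof Sketch.* The components accumulate the coordinates of a subset sum of the given vectors, and $\mathsf{err}$ occurs at a fixed target. For uniform vectors, the target is reachable. For LWE vectors, the partial inner products with the secret give small assumptions that exclude it. See Appendix F. ∎

## V. Conclusion

We have shown that compositional proofs can require an automaton almost as large as the whole reachable state space. We have also shown that, under SETH, the existence of two-state assumptions gives no polynomial speed-up over exploring that space. A general efficiency guarantee for learning assumptions therefore needs a hypothesis on the system beyond the existence of a small proof.

These are worst-case results, and they measure assumptions by their number of states. They leave open the size of symbolically represented assumptions, and rules that read the internal state of components through auxiliary variables. The Observation in Section III suggests looking for positive results among systems whose actions commute.

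## Appendix

### A. Proof of Lemma 2

A proper subgroup of $T$ has index at least $q$. Indeed, $T$ is simple, so it acts faithfully on the cosets, and $q!/2>(q-1)!$.

Let $H\le G$ have index at most $k$, and let $V=\{v:T_v\not\subseteq H\}$. Define subgroups of $T$ by

$$K_v=\{h_v:h\in H,\ h_i=1\text{ for all }i>v\},$$

$$K'_v=\{h_v:h\in H,\ h_i=1\text{ for all }i<v\}.$$

Filtering $H$ one coordinate at a time, from either end, gives $|H|=\prod_v|K_v|=\prod_v|K'_v|$. Hence

$$[G:H]^2=\prod_v\,[T:K_v]\,[T:K'_v].$$

If $h\in H$ is trivial after $v$ and $h'\in H$ is trivial before $v$, their commutator is trivial outside $v$. So $H$ contains the copy of the commutator subgroup $[K_v,K'_v]$ in $T_v$.

Suppose that one of $K_v,K'_v$ equals $T$ and the other is non-trivial. Then $[K_v,K'_v]$ is normal in $T$. It is non-trivial because $T$ has trivial centre. It therefore equals $T$, and $v\notin V$.

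Thus, for $v\in V$, either both subgroups are proper or one of them is trivial. The factor for $v$ in the product is then at least $\min(q^2,q!/2)=q^2$. We conclude that $k\ge q^{|V|}$. ∎

### B. Proof of Lemma 3

Let

$$H=\{h\in G:\ X\text{ covers }hE\text{ whenever it covers }E\subseteq G\}.$$

This set contains $1$ and is closed under products. As $G$ is finite, it is a subgroup.

We claim that if $(s,g)$ and $(s,g')$ lie in $X$, then $gg'^{-1}\in H$.

First we find a word $z$ such that, from every node of $X$, some path inside $X$ labeled $z$ visits $(s,g)$. Start with the empty word and treat the nodes in turn. For each node, follow the current word from it inside $X$, which is possible in a core. Then append the label of a path inside $X$ from the endpoint to $(s,g)$, which exists by strong connectivity. The paths chosen for earlier nodes can be continued inside $X$ along the longer word.

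Now let $E$ be covered with password $t$. We show that $gg'^{-1}E$ is covered with password $zt$. Take $(s_0,g_0)\in X$ and $u\in\Sigma^*zt\,\Sigma^*$ with $g_0[u]\in gg'^{-1}E$. By the choice of $z$, we can write $u=u_1u_2$, where $u_1$ labels a path from $(s_0,g_0)$ to $(s,g)$ and $t$ is a factor of $u_2$.

Since $g_0[u_1]=g$, we have $g[u_2]\in gg'^{-1}E$, and hence $g'[u_2]\in E$. Definition 5, applied at the node $(s,g')$, shows that $u_2\cdot\mathsf{err}$ is a trace from $s$. So $u\cdot\mathsf{err}$ is a trace from $s_0$. This proves the claim.

Every word can be followed inside $X$, so every element of $G$ occurs in some node of $X$. Some state $s$ is therefore paired with at least $|G|/k$ elements. By the claim, $|H|\ge|G|/k$. Lemma 2 gives a set $V$ with $|V|\le\log_qk$ such that $T_v\subseteq H$ for all $v\notin V$.

Let $F'$ be the set of assignments that agree on $V$ with some member of $F$. It contains $F$ and has scope $V$. Suppose that $\mathbf 0g$ agrees on $V$ with $y\in F$. As $T$ is transitive, there is an $h\in\prod_{v\notin V}T_v$ with $\mathbf 0hg=y$. Hence $g\in h^{-1}\hat F$. This shows that $\hat F'\subseteq\bigcup_{h\in H}h\hat F$. The right side is a finite union of covered sets, so $X$ covers $F'$. ∎

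### C. Proof of Theorem 1

For the upper bound, take a refutation of width $w(\Phi)$ with scopes $V_j$, where $V_r=\emptyset$. The relation

$$\bigl\{\bigl((x|_{V_{j'}},x|_{V_{j''}}),\,x|_{V_j}\bigr):x\in D^m\bigr\}$$

shows that $M(F_{j'})\parallel M(F_{j''})\preceq M(F_j)$. Moreover $M(F_r)=P$. This is a proof of width at most $q^{w(\Phi)}$.

For the lower bound, take a proof $A_1,\dots,A_r$ of width $k$, in the form given by Lemma 1. Call a core of $A_j$ *anchored* at $u\in\Sigma^*$ if it contains a node $(s,[u])$ such that $u$ labels a path from the start state of $A_j$ to $s$. A core anchored at $u$ is also anchored at every extension of $u$ in $\Sigma^*$.

By induction on $j$, we construct a core $X_j$ of $A_j$ and a set $F_j\subseteq D^m$ that it covers. We also maintain one word $u$ at which all cores constructed so far are anchored.

For $i\le n$, let $X_i=\{((\mathbf 0g)|_{V_i},g):g\in G\}$ and $F_i=C_i$. The empty word serves both as password and as anchor.

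For $j>n$, let $R$ witness $A_{j'}\parallel A_{j''}\preceq A_j$, and put

$$X=\{(s,g):\ (b,c)\,R\,s\text{ for some }(b,g)\in X_{j'}\text{ and }(c,g)\in X_{j''}\}.$$

This set has three properties.

1. *It is anchored at $u$.* The anchoring paths in $A_{j'}$ and $A_{j''}$ form a path of their product labeled $u$, and $R$ matches it in $A_j$.
2. *It is a core.* Given $a\in\Sigma$, choose $a$-successors of $(b,g)$ and $(c,g)$ in their cores. Matching the resulting step of the product by $R$ gives an $a$-successor of $(s,g)$ in $X$.
3. *It covers $F_{j'}\cap F_{j''}$.* Concatenate the two passwords, and note that a trace from both $b$ and $c$ is a trace from $s$.

In the graph induced on $X$, choose a bottom strongly connected component $X_j$ that is reachable from the anchoring node. No edge leads from $X_j$ to the rest of $X$, so $X_j$ is a core. Extend $u$ by the label of a path from the anchoring node into $X_j$. Now $X_j$ and all earlier cores are anchored at $u$.

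Every state in $X_j$ is reachable in $A_j$ without $\mathsf{err}$, so there are at most $k$ of them. By Lemma 3, $X_j$ covers some $F_j\supseteq F_{j'}\cap F_{j''}$ with a scope of size at most $\log_qk$. This completes the induction.

Finally, let $(s,g)\in X_r$, and let $t$ be the password for $F_r$. Every element of $G$ equals $g[tu']$ for some $u'\in\Sigma^*$. Since $P$ has no $\mathsf{err}$-transition, $F_r$ must be empty. So $F_1,\dots,F_r$ is a refutation, and $w(\Phi)\le\log_qk$. ∎

### D. Proof of Lemma 4

Take a refutation $F_1,\dots,F_r$ of width $w(\Phi_n)$ with scopes $V_j$, where $V_r=\emptyset$. We define linear spaces $U_j$ of functions from vertices to $\mathbb F_q$. For $i\le n$, let $U_i$ be spanned by $\mathbf 1_i$. For $j>n$, let

$$U_j=\{f\in U_{j'}+U_{j''}:\ \psi_f\text{ involves only variables in }V_j\}.$$

We show by induction that if $x$ satisfies $\mathrm{Eq}(f)$ for all $f\in U_j$, then $x\in F_j$. This is clear for $j\le n$. For $j>n$, consider the linear system in $y$ that consists of $\mathrm{Eq}(f)$ for all $f\in U_{j'}+U_{j''}$, together with $y|_{V_j}=x|_{V_j}$. If it had no solution, some linear combination of its equations would read $0=1$. This would give an $f\in U_j$ such that $x$ violates $\mathrm{Eq}(f)$. So a solution $y$ exists, and by induction $y\in F_{j'}\cap F_{j''}\subseteq F_j$. Since $x$ and $y$ agree on $V_j$, we get $x\in F_j$.

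As $F_r$ and $V_r$ are empty, $U_r$ contains some $f\ne0$ with $\psi_f=0$. Each $p_{f,v}$ has degree less than $q$ and vanishes on $\mathbb F_q$, so it is the zero polynomial. Hence $f$ is constant on the connected graph, and its support has size $n$.

For $j>n$, every member of $U_j$ is the sum of a member of $U_{j'}$ and a member of $U_{j''}$. One of the two has a support at least half as large. Starting from $f$, pass to such a summand as long as the support has size greater than $2n/3$. Members of $U_1,\dots,U_n$ have support of size at most $1<n/3$. So the process stops at some $f\in U_j$ with $j>n$ and

$$n/3<|\operatorname{supp}f|\le2n/3.$$

Both $\operatorname{supp}f$ and its complement have at least $n/3$ vertices. By the mixing lemma, for each of these two sets, at most $3\lambda^2n$ vertices have no neighbour in it. So at least $(1-6\lambda^2)n$ vertices $v$ have a neighbour in both. For such a $v$, the value of $f$ at some neighbour differs from $f(v)$. Then $p_{f,v}$ is non-zero and has fewer than $d$ roots.

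The number of variables in $\psi_f$ is therefore at least

$$(1-6\lambda^2)\,n\,(q-d)\ \ge\ (1-\varepsilon/2)^2\,m\ \ge\ (1-\varepsilon)\,m.$$

All of them lie in $V_j$. ∎

### E. Proof of Corollary 3

Given a CNF $\varphi$ on $\nu$ variables, build the counter of Theorem 3. Take the system $S(\Phi_n)$ of Theorem 2 for the parameter $\varepsilon/2$. Choose $n=O(\nu)$ so that its number $N_0$ of reachable states is at least $2^{2\nu/\varepsilon}$. Combine the two systems so that each ignores the actions of the other, except for $\mathsf{err}$. The result is safe, because $S(\Phi_n)$ is.

If $\varphi$ is satisfiable, start with the chain proof for the counter and continue with the steps $P\parallel L_i\preceq P$. This proof has width at most $2$.

Otherwise, some word $u$ drives the counter to $2^\nu-1$. Take any compositional proof, in the form given by Lemma 1. Follow $u$ in the components and then through the simulations, and make the resulting states the new start states. Then delete the actions of the counter. Every step remains valid, and the width does not grow.

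Each counter component has become $M(D^m)$ with empty scope, and adding this trivial constraint does not change $w(\Phi_n)$. By Theorem 1 and Lemma 4, the width is at least $N_0^{1-\varepsilon/2}$. Since $N=2^\nu N_0\le N_0^{1+\varepsilon/2}$, this is at least $N^{1-\varepsilon}$. ∎

### F. Proof of Theorem 5

Given $c_1,\dots,c_m\in\mathbb F_p^{n+1}$, let $y=(0,\dots,0,\lfloor p/2\rfloor)$. For $1\le i\le n+1$, component $L_i$ has states $(t,z)$ with $0\le t\le m+1$ and $z\in\mathbb F_p$, and starts in $(0,0)$. For $1\le t\le m$ and $b\in\{0,1\}$, the action $(t,b)$ leads from $(t-1,z)$ to $(t,z+b\,c_{t,i})$. The action $\mathsf{err}$ leads from $(m,y_i)$ to $(m+1,0)$. The components are acyclic and of polynomial size. The system is unsafe if and only if $y$ is a subset sum of the $c_t$.

Suppose that the $c_t$ are uniform. The sums over the $2^m-1$ non-empty subsets are uniform and pairwise independent. By Chebyshev's inequality, the system is safe with probability at most $p^{n+1}/(2^m-1)=o(1)$.

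Suppose instead that they are LWE vectors, and put $\sigma=(-s,1)$. Then $\langle\sigma,c_t\rangle=e_t$, and with probability $1-o(1)$ all $|e_t|\le n$. Let $h_i$ record the step number $t$ of $L_1$ and the sum $\sum_{j\le i}\sigma_jz_j$. Consider the global states in which $t\le m$ and $\langle\sigma,z\rangle$ is congruent to an integer of absolute value at most $tn$. For large $n$ we have $mn<\lfloor p/2\rfloor$, so none of these states enables $\mathsf{err}$. They include the start state and are closed under transitions. Lemma 5 gives a chain proof of width at most $(m+2)p$, which is polynomial in $n$.

Run the supposed verifier for the polynomial time allowed by this width. It confirms safety with probability $1-o(1)$ on LWE vectors. By soundness, it does so with probability $o(1)$ on uniform vectors. This contradicts the LWE assumption. ∎
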